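# Quantization of Donaldson–Uhlenbeck–Yau theory beyond Kähler geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The path-integral quantization of the Donaldson–Uhlenbeck–Yau equation, known on Kähler manifolds, is extended to conformally balanced Hermitian manifolds and to all Riemannian four-manifolds with a Killing spinor of valence four. The latter include the four-sphere and the generalized Kähler manifolds whose two complex structures induce the same orientation. Different Killing spinors give inequivalent Lagrange anchors, and each anchor extends to first class constraints quadratic in the sources. The partition function is expressed in closed form through a gauged WZW model built on the rank-four algebra defined by the spinor. The G/G Kähler WZW model is recovered when the spinor is the square of a Kähler form.

## 1. Introduction

Instanton equations do not arise as Euler–Lagrange equations for the connection, so they come with no Feynman amplitude. Kazinski, Lyakhovich and Sharapov showed that a weaker structure than an action, the *Lagrange anchor*, suffices to write a Schwinger–Dyson (SD) equation for the partition function [1, 2, 3]. To quantize a theory in this way one must find an anchor, complete it to a first class system, and solve the resulting equation.

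Lyakhovich and Sharapov [4] carried out these steps for the Donaldson–Uhlenbeck–Yau (DUY) equation [5],

$$F^{2,0}=F^{0,2}=0,\qquad \omega^{n-1}\wedge F^{1,1}=0,$$

on a Kähler manifold. Their constraints are linear in the sources, and the first two equations stay classical. The partition function is a product of delta-functions and a path integral of the gauged G/G Kähler WZW (KWZW) model.

In this paper we carry out all three steps without the Kähler assumption. We treat two classes of closed manifolds.

**(H)** $M$ is Hermitian of complex dimension $n$, and $\varpi=f\omega^{n-1}$ is closed for some nowhere vanishing function $f$. Such conformally balanced metrics are the ones that occur in heterotic compactifications with flux.

**(K)** $M$ is an oriented Riemannian four-manifold and the equation is $F^+=0$. We are given a symmetric trace-free endomorphism $\Phi$ of the bundle $\Lambda^+$ of self-dual forms, whose spinor satisfies the Killing equation

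$$\nabla_{A(A'}\phi_{B'C'D'E')}=0. \tag{1}$$

In case (K) no complex structure and no curvature condition is assumed. We show that the following constraints on the connection $A$ and its source, a 1-form $p$, are first class:

$$
\begin{aligned}
T&=F^++\Phi\,(Dp)^++\tfrac25\,\mathrm{div}\Phi\cdot p+\big(\tfrac12\mathrm{tr}\,\Phi^2-2\Phi^2\big)(p\wedge p)^+,\\
R&=D^\mu p_\mu .
\end{aligned}\tag{2}
$$

Here $(\Phi\xi)_{\mu\nu}=\frac12\Phi_{\mu\nu}{}^{\rho\sigma}\xi_{\rho\sigma}$ and $(\mathrm{div}\Phi\cdot p)_{\mu\nu}=(\nabla_\rho\Phi_{\mu\nu}{}^{\rho\sigma})p_\sigma$. Equation (1) is also necessary, and different $\Phi$ give inequivalent anchors. The anchor of [4] corresponds to the degenerate case in which the quartic $\phi$ has two double roots.

In both cases we solve the SD equation by one formula, given in (17) and (21). It contains the partition function of [4] for every $n$. For $n\ge3$ the gain is the weaker condition on the metric. For $n=2$ the quantizations are new even on flat space.

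The closest earlier work, besides [4], concerns actions for instantons. The KWZW model goes back to Donaldson [5] and to Nair and Schiff [6], and was studied further in [7]. Costello [8] and Bittleston and Skinner [9] obtained it, and other actions, from holomorphic Chern–Simons theory on twistor space with a meromorphic volume form. Scalar-flat Kähler backgrounds are treated in [10], and deformed and gauged models in [11]. The idea of using a quartic on twistor space comes from these works. They require an integrable twistor space and a choice of boundary conditions at the poles. We need neither, because the fields on the divisor $\phi=0$ serve as the phase space of fields and sources.

We also borrow the Atiyah–Bott moment map [12], the notion of a Manin pair and its graded versions [13], and the algebra attached to a binary form [14]. Our action is modelled on the Poisson–Lie and edge-mode actions [15], with the gauged Wess–Zumino term written as in [16].

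The statements about constraints and actions are proved for smooth fields. The functional integral is formal, as it is in [4]. We do not address its renormalization, its possible anomalies, or the uniqueness of solutions to the SD equation.

## 2. A generalized Schwinger–Dyson equation from a double

The method of [1, 2] extends field equations $T(A)=0$ to constraints $T+V^*p+O(p^2)$ on the phase space of fields and sources. Together with the gauge generators, these must be first class. The operator $V$ is the Lagrange anchor. If $L$ is the linearization of $T$, then $LV$ must be symmetric on shell. Equivalent anchors differ on shell by an operator $BL^*+DW$, where $B$ and $W$ are local. The SD equation says that the quantized constraints annihilate the partition function $\Psi[A]$.

We obtain all our constraints from one algebraic structure. All fields are complexified. By a *double* we mean the following data:

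- a graded commutative algebra $\mathcal C=\mathcal C^0\oplus\mathcal C^1\oplus\mathcal C^2$ of sections of vector bundles over $M$, with pointwise product and a differential $\mathsf d$;
- a pointwise homomorphism of differential algebras $\iota:\Omega(M)\to\mathcal C$;
- a pointwise linear map $\tau$ from $\mathcal C^2$ to top forms;
- a subbundle $\mathcal K\subset\mathcal C^1$.

They are subject to three conditions.

(i) $\int\tau(\mathsf d\alpha)=0$, and $\tau(\alpha\beta)$ pairs $\mathcal C^k$ with $\mathcal C^{2-k}$ nondegenerately at each point.

(ii) $\iota$ is injective on 1-forms, $\mathcal C^1=\iota\Omega^1\oplus\mathcal K$, and both summands are isotropic.

(iii) $\ker\tau=\iota\Omega^2$, and $\iota F=0$ is the DUY equation.

We write $\alpha=\alpha_\parallel+\alpha_\perp$ for the splitting in (ii).

Let $G$ be a compact group of unitary matrices with Lie algebra $\mathcal G$, and let $A$ be a connection on a principal $G$-bundle. For the rest of this section, elements of $\mathcal C$ take values in the adjoint bundle. Put

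$$\mathsf D=\mathsf d+[\iota A,\cdot\,],\qquad \langle\alpha,\beta\rangle=\int\tau\,\mathrm{Tr}(\alpha\beta).$$

For $u,v\in\mathcal C^0$, $\alpha,\beta\in\mathcal C^1$ and $\rho\in\mathcal C^2$ we have

$$
\begin{gathered}
\langle\alpha,\beta\rangle=-\langle\beta,\alpha\rangle,\qquad
\langle[u,\alpha],\beta\rangle=\langle u,[\alpha,\beta]\rangle=-\langle\alpha,[u,\beta]\rangle,\\
\langle\mathsf Du,\alpha\rangle=-\langle u,\mathsf D\alpha\rangle,\qquad
\mathsf D^2u=[\iota F,u],\qquad
\langle v,[\rho,u]\rangle=\langle[u,v],\rho\rangle .
\end{gathered}\tag{3}
$$

By (i) and (ii), $\mathcal K$ is dual to the space of variations of $A$, so we take the source to be $p\in\mathcal K$. Define the derivatives of a functional, and the Poisson bracket, by

$$\delta f=\langle\iota\delta A,f_A\rangle+\langle f_p,\delta p\rangle,\qquad \{f,g\}=\langle g_p,f_A\rangle-\langle f_p,g_A\rangle,$$

where $f_A\in\mathcal K$ and $f_p\in\iota\Omega^1$.

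The field and its source combine into the operator $\mathcal D=\mathsf D+[p,\cdot\,]$. The constraints are the components of its curvature:

$$\Theta(u)=\langle u,\mathcal F\rangle,\qquad \mathcal F=\iota F+\mathsf Dp+\tfrac12[p,p]. \tag{4}$$

At $p=0$ they reduce to the DUY equation. For $u\in\iota\Omega^0$ only the term $-\langle\mathsf Du,p\rangle$ survives, and it generates gauge transformations.

These constraints are first class. Indeed, $\delta\Theta(u)=-\langle\mathcal Du,\iota\delta A+\delta p\rangle$, so that

$$\Theta(u)_A=(\mathcal Du)_\perp,\qquad \Theta(u)_p=-(\mathcal Du)_\parallel .$$

Isotropy of the two summands then gives

$$\{\Theta(u),\Theta(v)\}=\langle\mathcal Du,\mathcal Dv\rangle=-\langle u,[\mathcal F,v]\rangle=\Theta([u,v]). \tag{5}$$

Thus every double defines a Lagrange anchor together with its completion to all orders in the sources.

## 3. Lagrange anchors for DUY theory

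### Conformally balanced manifolds

In case (H), put $\mathcal C_+^k=\Omega^{0,k}\oplus\Omega^{n,n-2+k}$ for $k=0,1,2$, with

$$
\begin{gathered}
(\alpha,\beta)(\alpha',\beta')=(\alpha\wedge\alpha',\ \alpha\wedge\beta'+\beta\wedge\alpha'),\\
\mathsf d(\alpha,\beta)=(\bar\partial\alpha,\ \bar\partial\beta+\varpi\wedge\partial\alpha),\qquad
\iota_+\xi=(\xi^{0,k},\ \varpi\wedge\xi^{1,k-1}).
\end{gathered}
$$

Define $\mathcal C_-$ by exchanging holomorphic and antiholomorphic types. Let $\mathcal C=\mathcal C_+\oplus\mathcal C_-$, $\iota=(\iota_+,\iota_-)$ and $\tau=\beta_+-\beta_-$, and let $\mathcal K$ consist of the elements with $\alpha_\pm=0$.

The identities $\mathsf d^2=0$, $\mathsf d\iota=\iota d$ and $\int\tau\,\mathsf d=0$ follow from $\partial\varpi=\bar\partial\varpi=0$. The remaining conditions follow from the nondegeneracy of the wedge product and from

$$\iota F=(F^{0,2},\ \varpi\wedge F^{1,1};\ F^{2,0},\ \varpi\wedge F^{1,1}).$$

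In this example we let $D$ and $\bar D$ denote the two types of the covariant differential. With $p=(0,\bar P;0,-P)$, the constraints (4) are

$$F^{0,2},\qquad F^{2,0},\qquad \varpi\wedge F^{1,1}+\bar D\bar P,\qquad \varpi\wedge F^{1,1}-DP. \tag{6}$$

For Kähler $\omega$ and $\varpi=-\omega^{n-1}/2k$, these span the constraints of [4] with coupling constant $k$.

### Four-manifolds with a Killing spinor

We use the two-spinor conventions of [17]. Let $\pi^{A'}$ be the fibre coordinate on the primed spin bundle, and set

$$\phi(\pi)=\phi_{A'B'C'D'}\pi^{A'}\pi^{B'}\pi^{C'}\pi^{D'},\qquad \nabla_A=\pi^{A'}\nabla_{AA'},$$

where $\nabla$ is lifted horizontally. Equation (1) then reads $\nabla_A\phi=0$. Suppose for now that the tensor $\Phi$ has no zeros.

Let $\mathcal O_k$ be the bundle whose fibre consists of the rational functions of $\pi$ that are homogeneous of degree $k$ and regular at the roots of $\phi$, taken modulo $\phi$. In a local frame in which $\phi(1,\zeta)$ has degree four, each $\mathcal O_k$ is $\mathbb C[\zeta]/(\phi)$, so it has rank four. With $\mathbb S$ the unprimed spin bundle, put

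$$\mathcal C^0=\mathcal O_0,\qquad \mathcal C^1=\mathbb S\otimes\mathcal O_1,\qquad \mathcal C^2=\mathcal O_2 .$$

These bundles exist whether or not $M$ is spin. For $u\in\mathcal C^0$, $\alpha,\beta\in\mathcal C^1$, a 1-form $a$ and a 2-form $\xi$, define

$$
\begin{gathered}
\alpha\beta=\epsilon^{AB}\alpha_A\beta_B,\qquad (\mathsf du)_A=\nabla_Au,\qquad \mathsf d\alpha=\epsilon^{AB}\nabla_A\alpha_B,\\
(\iota a)_A=a_{AA'}\pi^{A'},\qquad \iota\xi=\tfrac12\epsilon^{AB}\xi_{AA'BB'}\pi^{A'}\pi^{B'} .
\end{gathered}
$$

The operator $\mathsf d$ is well defined modulo $\phi$ because $\nabla_A\phi=0$. The map $\iota$ respects products and differentials, and $\iota F=0$ means $F^+=0$.

Next we check that $\mathsf d^2=0$. Let $\mathcal W(\pi)$ be the quartic of the self-dual Weyl spinor. By the Ricci identity, $\epsilon^{AB}\nabla_A\nabla_Bf$ is a fixed nonzero multiple of the Jacobian of $\mathcal W$ and $f$ with respect to $\pi$. Taking $f=\phi$ gives $\mathcal W\phi'-\mathcal W'\phi=0$, where primes denote $\zeta$-derivatives. Hence $\mathcal W$ is proportional to $\phi$ at each point. For $f$ of degree zero the Jacobian is a multiple of $\mathcal Wf'$, which therefore vanishes modulo $\phi$.

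It remains to construct $\tau$ and $\mathcal K$. A symmetric spinor annihilated by $\pi^{A'}\pi^{B'}$ can be written uniquely as $\pi_{(A'}\eta_{B')}$. Modulo $\phi$, this applies to $\phi_{A'B'C'D'}\pi^{C'}\pi^{D'}$. So there are unique $\eta^{A'}\in\mathcal O_1$ and $\sigma\in\mathcal O_2$ with

$$\pi^{A'}\eta^{B'}=\phi^{A'B'}{}_{C'D'}\pi^{C'}\pi^{D'}+\sigma\,\epsilon^{A'B'}. \tag{7}$$

Contracting with $\pi_{A'}$ gives $\sigma=-\frac14\phi'(\zeta)$, a polynomial of degree exactly three. Since $\iota\Omega^2$ consists of the polynomials of degree at most two, we may define

$$\tau(\iota\xi+f\sigma)=f\,\mathrm{vol}.$$

Up to a nonzero factor, $\tau$ extracts the coefficient of $\zeta^3$. The matrix $\tau(\zeta^i\zeta^j)$, $0\le i,j\le 3$, vanishes for $i+j<3$ and is nonzero for $i+j=3$. Hence the pairings are nondegenerate.

We need two identities for $\eta$. Set $s=\frac12\mathrm{tr}\,\Phi^2$ and $q=s-2\Phi^2$. Then

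$$\eta^{A'}\eta^{B'}=q^{A'B'}{}_{C'D'}\pi^{C'}\pi^{D'}, \tag{8}$$

$$\nabla_A\eta_{B'}=\tfrac25\,\pi^{C'}\pi^{D'}\nabla_{AE'}\phi^{E'}{}_{B'C'D'}. \tag{9}$$

Identity (8) is algebraic, so by continuity it suffices to check it at the roots of a quartic with four simple roots. Regard $\nu=\pi^{A'}\pi^{B'}$, $m=\pi^{(A'}\eta^{B')}$ and $l=\eta^{A'}\eta^{B'}$ as vectors of $\Lambda^+$. They form a basis, since $\sigma\ne0$ at a simple root. The vector $l$ satisfies

$$l\cdot m=0,\qquad l\cdot\nu=-2\,m\cdot m,\qquad l\cdot l=0 .$$

These conditions determine $l$: the first two fix it up to a multiple of $\nu$, and the third fixes that multiple. Now $m=\Phi\nu$ by (7), and $\nu\cdot\nu=\nu\cdot\Phi\nu=0$. The Cayley–Hamilton identity $\Phi^3=s\Phi+\det\Phi$ gives

$$\nu\cdot\Phi^3\nu=0,\qquad \nu\cdot\Phi^4\nu=s\,m\cdot m .$$

It follows that $q\nu$ satisfies the same three conditions, which proves (8).

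To prove (9), write (1) as $\nabla_{AE'}\phi_{A'B'C'D'}=\epsilon_{E'(A'}\psi_{B'C'D')A}$. Contraction gives $\nabla_{AE'}\phi^{E'}{}_{B'C'D'}=\frac54\psi_{B'C'D'A}$. Applying $\nabla_A$ to the symmetric part of (7) gives $\nabla_A\eta_{B'}=\frac12\psi_{B'C'D'A}\pi^{C'}\pi^{D'}$. Together these yield (9).

For a 1-form $p$ put $(\jmath p)_A=p_{AA'}\eta^{A'}$. Relations (7)–(9) become

$$\iota a\;\jmath p=\iota\,\Phi(a\wedge p)^++(a\cdot p)\,\sigma,\qquad \jmath p\;\jmath p'=\iota\,q\,(p\wedge p')^+, \tag{10}$$

$$\mathsf d\,\jmath p=\iota\big(\Phi(dp)^++\tfrac25\,\mathrm{div}\Phi\cdot p\big)+(\nabla^\mu p_\mu)\,\sigma . \tag{11}$$

By (10), $\mathcal K=\jmath\,\Omega^1$ is isotropic and pairs nondegenerately with $\iota\Omega^1$. Counting ranks, it is a complement. By (11), $\int\tau(\mathsf d\alpha)=0$. We therefore have a double, and its curvature (4) is

$$\mathcal F=\iota T+R\,\sigma,$$

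with $T$ and $R$ as in (2).

Zeros of $\Phi$ cause no difficulty. Take $\mathcal C^1=\Omega^1\oplus\Omega^1$, $\mathcal C^2=\Omega^+\oplus\Omega^0$, and $\mathcal C^0$ dual to $\mathcal C^2$. Formulas (10) and (11) are smooth everywhere, and by duality they define $\mathsf d$ on $\mathcal C^0$ and the action of $\mathcal C^0$ on $\mathcal C^1$. This action is faithful because $\mathcal C^1\mathcal C^1=\mathcal C^2$, so the product of $\mathcal C^0$ also extends smoothly. The axioms hold by continuity on the closure of the set $\Phi\neq0$. On an open set where $\Phi=0$, the formulas describe the algebra $\Omega^0\to\Omega^1\to\Omega^+$ extended by its dual module, which is again a double.

The constraints (2) are thus first class for every solution of (1).

### Examples

On a Kähler surface take $\Phi=\lambda(\Pi-\frac13)$, where $\Pi$ projects onto $\omega$ and $\lambda$ is constant. Then $\phi$ is a multiple of $\omega(\pi)^2$. The canonical shift $A\to A+\frac\lambda3p$ leaves $R$ unchanged and turns $T$ into $F^++\lambda\,\Pi\,Dp$. These are the constraints of [4].

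On a hyperkähler four-manifold every parallel $\Phi$ is allowed, which gives a five-dimensional family. Sums of the anchors of [4] for different complex structures can therefore be completed, using the quadratic term in (2).

When $\mathcal W=0$, solutions of (1) correspond to holomorphic anticanonical sections on the twistor space [18]. On $S^4$, which has no almost complex structure, they are the quartic forms on $\mathbb C^4$, a space of dimension 35.

A generalized Kähler manifold has two Hermitian forms $\omega_\pm$ that are parallel for the connections $\nabla^\pm=\nabla\pm\frac12g^{-1}H$, where $H$ is a 3-form [19]. Suppose that both forms are self-dual, and put $h=*H$. On primed spinors, $\nabla^\pm-\nabla$ is a multiple of $\pm h_{A(B'}\epsilon_{C')A'}$, since this is the only covariant expression linear in $h$. Contracting with $\pi^{A'}$ gives

$$\nabla^\pm_A=\nabla_A\pm c\,h_{AA'}\pi^{A'}E,$$

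where $c$ is a constant and $E$ is the Euler operator in $\pi$. Hence $\nabla_A\omega_\pm(\pi)=\mp2c\,h_{AA'}\pi^{A'}\omega_\pm(\pi)$, and

$$\phi=\omega_+(\pi)\,\omega_-(\pi) \tag{12}$$

solves (1). For anti-self-dual metrics this is the known anticanonical divisor of a bi-Hermitian structure [20]. Formula (12) also applies to Hitchin's generalized Kähler metrics on $\mathbb{CP}^2$ [19], for which the signature rules out $\mathcal W=0$.

### Necessity and inequivalence

With a suitable normalization, the anchor in (2) acts on self-dual forms as

$$V\chi=D^*(\Phi\chi)+N\chi, \tag{13}$$

where $N$ is of order zero and independent of $A$.

Equation (1) is necessary for any anchor of this form. On a small ball take the solution $A=0$, at which $d^+V$ must be symmetric. On $\Omega^+$ we have $2d^+d^*=\nabla^*\nabla$ up to terms of order zero. So the first-order symbol of $d^+V-(d^+V)^*$ is $-\nabla\Phi$ plus a covariant expression linear in $N$. The tensor $N\in T^*\otimes\Lambda^+$ carries only three primed indices. It cannot cancel the part of $\nabla\Phi$ that is symmetric in five primed indices, so that part vanishes.

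The anchor depends linearly on $\Phi$. To prove inequivalence it is therefore enough to show that it is nontrivial when $\Phi(x_0)\ne0$ at some point. If $V=BL^*+DW$ on shell, then at $A=0$ we have $dV\chi=0$ for every closed self-dual $\chi$ near $x_0$.

Such forms are given by $\chi=da$, where $a$ solves the elliptic system $d^*a=0$, $d^-a=0$. Rescale a small ball about $x_0$ to unit size. The flat operator has a bounded right inverse in Sobolev spaces on the ball, so each flat solution is a limit, in any given $C^r$ norm, of solutions for the rescaled metrics. Consequently $dd^*(\Phi(x_0)\chi)=0$ for the flat solutions.

Among these are the plane waves $\chi_{A'B'}=\kappa_{A'}\kappa_{B'}e^{k\cdot x}$ with $k_{AA'}=\lambda_A\kappa_{A'}$. For them the anti-self-dual part of $dd^*(\Phi(x_0)\chi)$ is a nonzero multiple of $\lambda_A\lambda_B\,\phi(\kappa)\,e^{k\cdot x}$. This does not vanish for generic $\kappa$, a contradiction.

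In particular, if $\phi$ has a simple root anywhere, its anchor is inequivalent to all those of [4].

## 4. The DUY equation and the gauged WZW model of a double

We return to an arbitrary double, with coefficients in the adjoint bundle. By (5), the constraints generate the group $\mathsf H$ of products of exponentials $e^u$, $u\in\mathcal C^0$. Its elements are $G$-matrices with entries in the commutative algebra $\mathcal C^0$. In case (K), wherever the roots of $\phi$ are simple, an element of $\mathsf H$ is a quadruple of $G^{\mathbb C}$-valued fields.

For $\gamma\in\mathsf H$ put $j=\mathsf D\gamma\,\gamma^{-1}$, and define pointwise linear maps on $\iota\Omega^1$ by

$$X=(\mathrm{Ad}_\gamma\,\cdot\,)_\parallel,\qquad Y=(\mathrm{Ad}_\gamma\,\cdot\,)_\perp .$$

We work with fields for which $X$ is invertible, as it is near $\gamma=1$. Set

$$\iota a=X^{-1}j_\parallel,\qquad b=\mathrm{Ad}_\gamma\,\iota a,\qquad p=b-j . \tag{14}$$

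Then $p\in\mathcal K$, and $(a,p)$ is the unique solution of

$$\mathsf D_A+p=\gamma\,\mathsf D_{A+a}\,\gamma^{-1}. \tag{15}$$

Choose a path $\gamma_t$ from $1$ to $\gamma$, put $w=\dot\gamma_t\gamma_t^{-1}$, and introduce the gauged Wess–Zumino term

$$\Gamma[\gamma,A]=\int_0^1\mu(w)\,dt,\qquad \mu(w)=\tfrac12\langle w,\mathsf Dj\rangle-\langle w,\iota F\rangle, \tag{16}$$

where $j$ is evaluated at $\gamma_t$. The action is

$$\boxed{\,S[\gamma,A]=\tfrac12\big\langle j,\ \mathrm{Ad}_\gamma X^{-1}j_\parallel\big\rangle+\Gamma[\gamma,A]\,} \tag{17}$$

We claim that, with $u=\delta\gamma\,\gamma^{-1}$ and $p$ given by (14), its total variation is

$$\delta S=\langle\iota\delta A,p\rangle-\Theta(u)\big|_{(A,p)} . \tag{18}$$

In other words, $S$ solves the Hamilton–Jacobi equations of all the constraints at once.

To prove this, put $\theta=\iota\delta A$, $\theta'=\mathrm{Ad}_\gamma\theta$ and $z=\mathsf Du+\theta$. Then

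$$\delta j=z-\theta'+[u,j].$$

We first vary $\Gamma$. Let $\delta_u$ denote the variation $\delta\gamma=u\gamma$ at fixed $A$, so that $[\delta_u,\delta_v]=-\delta_{[u,v]}$. By (3),

$$\delta_u\mu(v)=\tfrac12\langle[u,v],\iota F\rangle+\tfrac12\langle[u,\mathsf Dv],j\rangle .$$

Antisymmetrizing gives $\delta_u\mu(v)-\delta_v\mu(u)=-\mu([u,v])$. Thus $\mu$ is a closed 1-form on $\mathsf H$. It follows that $\Gamma$ depends only on the homotopy class of the path, and that $\delta_u\Gamma=\mu(u)$.

Varying $A$ along a fixed path, we find

$$\delta_A\mu(w)=\tfrac12\langle\mathsf Dw,\theta+\theta'\rangle+\tfrac12\langle w,[\theta,j]\rangle=\tfrac12\,\partial_t\langle j,\theta+\theta'\rangle .$$

The two variations add up to

$$\delta\Gamma=-\langle u,\iota F\rangle-\tfrac12\langle z+\theta',j\rangle . \tag{19}$$

The first term of (17) is $\frac12\langle j,b\rangle$. We have $\delta b=[u,b]+e$, where $e=\mathrm{Ad}_\gamma\iota\delta a$. The elements $b$, $e$ and $\theta'$ all lie in the isotropic subspace $\mathrm{Ad}_\gamma\iota\Omega^1$. Using $b=p+j$, we obtain

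$$\delta\langle j,b\rangle=\langle z,b\rangle+\langle j,e\rangle=\langle z,p+j\rangle+\langle e,p\rangle .$$

The variation $\delta p=[u,p]+e-z+\theta'$ lies in $\mathcal K$, so $\langle\delta p,p\rangle=0$. Since $\langle\theta',p\rangle=-\langle\theta',j\rangle$, this gives

$$\langle e,p\rangle=\langle z,p\rangle-\langle u,[p,p]\rangle+\langle\theta',j\rangle .$$

Therefore

$$\tfrac12\,\delta\langle j,b\rangle=\langle z,p\rangle-\tfrac12\langle u,[p,p]\rangle+\tfrac12\langle z+\theta',j\rangle . \tag{20}$$

Adding (19) and (20), and using $\langle\mathsf Du,p\rangle=-\langle u,\mathsf Dp\rangle$, proves (18).

By (18), the equations of motion of $S$ are $p=0$ and $\iota F=0$. So $A$ obeys the DUY equation, and $\gamma$ relates it to a second solution $A+a$. For $\gamma=e^{-\xi}$ we have

$$S=\langle\xi,\iota F\rangle-\tfrac12\langle(\mathsf D\xi)_\parallel,(\mathsf D\xi)_\perp\rangle+O(\xi^3).$$

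Thus (17) is an augmented action in the sense of [3], given to all orders.

The action is invariant under right multiplication of $\gamma$ by ordinary gauge transformations. Indeed, for $u=\mathrm{Ad}_\gamma v$ with $v\in\iota\Omega^0$, relation (15) gives $\Theta(u)=\langle v,\iota F_{A+a}\rangle$, which vanishes by (iii).

We now quantize (4) by setting $\hat p=-i\hbar\,\delta/\delta A$, with derivatives placed on the right. We claim that the SD equation $\hat\Theta(u)\Psi=0$ is solved by

$$\boxed{\,\Psi[A]=\int[d\gamma]\;(\mathrm{Det}\,X)^{-1/2}\,e^{\frac i\hbar S[\gamma,A]}\,} \tag{21}$$

Here $[d\gamma]$ is the Haar measure on a real form of $\mathsf H$. For real $\Phi$, formulas (10) and (11) are real, so there is a canonical real form on which $S$ is real. If $\Gamma$ has periods outside $2\pi\hbar\mathbb Z$, we pass to the covering group. The determinant is ultralocal and does not depend on $A$.

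Call the integrand $K$. The second derivative of $\Theta(u)$ with respect to $p$ is the map $Q=[u,\cdot\,]_\parallel$ from $\mathcal K$ to $\iota\Omega^1$. By (18) and (15), the second derivative of $S$ with respect to $A$ is $\partial p/\partial A=YX^{-1}$. Hence

$$\hat\Theta(u)K=\Big(\Theta(u)\big|_{(A,p)}-\tfrac{i\hbar}2\,\mathrm{Tr}\,QYX^{-1}\Big)K .$$

On the other hand, $\delta_uX=Q_0X+QY$, where $Q_0=[u,\cdot\,]_\parallel$ acts on $\iota\Omega^1$. The map $Q_0$ is pointwise traceless because the adjoint representation of $\mathcal G$ is traceless. So $\delta_u\ln\mathrm{Det}\,X=\mathrm{Tr}\,QYX^{-1}$, and (18) yields

$$\hat\Theta(u)K=i\hbar\,\delta_uK . \tag{22}$$

The functional traces on the two sides are $\delta(0)$ times the integral of the same matrix trace. They match identically, so we need not set $\delta(0)=0$.

By (22), $\hat\Theta(u)\Psi$ is the integral of a total derivative. It vanishes under the formal rule used in [4], that one may integrate by parts against the Haar measure. We include in this rule the absence of boundary terms at $\det X=0$, a locus that does not arise in case (H) or in the expansion about $\gamma=1$. Quantum averages are then $\int[dA]\,\mathcal O[A]\,\Psi[A]$, divided by the volumes of the gauge symmetries.

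Let us see how the result of [4] is recovered. In case (H) we have $\det X=1$, and right multiplication brings $\gamma$ to the form $(1+\Lambda_+;1+\Lambda_-)(g;1)$, with $\Lambda_+\in\Omega^{n,n-2}$ and $\Lambda_-\in\Omega^{n-2,n}$. At $\Lambda_\pm=0$, formula (14) gives

$$p=(0,\ -\varpi\wedge Dg\,g^{-1};\ 0,\ \varpi\wedge g^{-1}\bar Dg).$$

The dependence on $\Lambda_\pm$ follows from (18), and we obtain

$$S=\tfrac12\int\varpi\wedge\mathrm{Tr}(g^{-1}Dg\wedge g^{-1}\bar Dg)+\Gamma[g,A]-\int\mathrm{Tr}(\Lambda_+\wedge F^{0,2}-\Lambda_-\wedge F^{2,0}).$$

The first two terms are the gauged G/G KWZW action in manifestly covariant form. Integration over $\Lambda_\pm$ produces the delta-functions of [4]. For $n\ge3$ the Bianchi identities make this integration redundant, and the redundancy must be divided out as well. In four dimensions these Lagrange multipliers are the nilpotent directions that appear in $\mathsf H$ when the four roots of $\phi$ merge in pairs.

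Finally, the $J$-formulation has a counterpart for every double, at leading order in $\hbar$. On a trivial bundle, each $h\in\mathsf H$ gives a solution of the constraints,

$$\iota A(h)+p(h)=-j_0,\qquad j_0=\mathsf dh\,h^{-1}.$$

Define the local action

$$\Sigma[h]=\tfrac12\langle j_{0\parallel},j_{0\perp}\rangle+\Gamma[h,0]. \tag{23}$$

Since $\mathsf dj_0=\frac12[j_0,j_0]$, we have $\delta\Gamma[h,0]=\frac12\langle\delta j_0,j_0\rangle$, and hence $\delta\Sigma=\langle\iota\delta A,p\rangle$.

Now let $p(h')=0$, so that $A(h')$ solves the DUY equation, and put $h=\gamma h'$ with $\gamma$ near $1$. By (18), this $\gamma$ is a stationary point of (21) at $A=A(h)$. Moreover,

$$S[\gamma,A(h)]=\Sigma[h]-\Sigma[h'],$$

because both sides vanish at $\gamma=1$ and have the same variation with respect to $\gamma$. The corresponding saddle-point contribution to $\Psi$ is therefore proportional to $e^{i\Sigma[h]/\hbar}$. In case (H), with $h=(J;1)$, the functional (23) is the ungauged KWZW action of the $J$-formulation [4, 6], up to sign. In case (K) it extends that action to every four-manifold with a Killing spinor of valence four.

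## References

[1] P.O. Kazinski, S.L. Lyakhovich and A.A. Sharapov, *Lagrange structure and quantization*, JHEP **07** (2005) 076.

[2] S.L. Lyakhovich and A.A. Sharapov, *Schwinger–Dyson equation for non-Lagrangian field theory*, JHEP **02** (2006) 007.

[3] S.L. Lyakhovich and A.A. Sharapov, *Quantizing non-Lagrangian gauge theories: an augmentation method*, JHEP **01** (2007) 047.

[4] S.L. Lyakhovich and A.A. Sharapov, *Quantization of Donaldson–Uhlenbeck–Yau theory*, arXiv:0705.1871.

[5] S.K. Donaldson, Proc. London Math. Soc. **50** (1985) 1; K.K. Uhlenbeck and S.T. Yau, Commun. Pure Appl. Math. **39** (1986) S257.

[6] V.P. Nair and J. Schiff, Phys. Lett. **B246** (1990) 423; Nucl. Phys. **B371** (1992) 329.

[7] A. Losev, G. Moore, N. Nekrasov and S. Shatashvili, *Four-dimensional avatars of two-dimensional RCFT*, arXiv:hep-th/9509151.

[8] K. Costello, *Quantizing local holomorphic field theories on twistor space*, arXiv:2111.08879.

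[9] R. Bittleston and D. Skinner, *Twistors, the ASD Yang–Mills equations, and 4d Chern–Simons theory*, arXiv:2011.04638.

[10] K. Costello, N.M. Paquette and A. Sharma, *Burns space and holography*, arXiv:2306.00940.

[11] L.T. Cole, R.A. Cullinan, B. Hoare, J. Liniado and D.C. Thompson, *Integrable deformations from twistor space*, arXiv:2311.17551; *Gauging the diamond*, arXiv:2407.09479.

[12] M.F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. **A308** (1983) 523.

[13] P. Safronov, *Poisson–Lie structures as shifted Poisson structures*, arXiv:1706.02623; A.S. Arvanitakis, L. Borsten, D. Kanakaris and H. Kim, *Homotopy Manin theories*, arXiv:2502.20251.

[14] M.M. Wood, *Rings and ideals parameterized by binary n-ic forms*, J. London Math. Soc. **83** (2011) 208.

[15] C. Klimčík and P. Ševera, *Poisson–Lie T-duality and loop groups of Drinfeld doubles*, Phys. Lett. **B372** (1996) 65; S. Lacroix and B. Vicedo, *Integrable E-models, 4d Chern–Simons theory and affine Gaudin models I*, arXiv:2011.13809.

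[16] E. Witten, *On holomorphic factorization of WZW and coset models*, Commun. Math. Phys. **144** (1992) 189.

[17] R. Penrose and W. Rindler, *Spinors and Space-Time*, vols. 1 and 2 (Cambridge University Press, 1984, 1986).

[18] N.J. Hitchin, *Linear field equations on self-dual spaces*, Proc. R. Soc. **A370** (1980) 173.

[19] N.J. Hitchin, *Instantons, Poisson structures and generalized Kähler geometry*, arXiv:math/0503432. The bi-Hermitian description used here is Gualtieri's theorem, recalled in Section 3.1 of that paper.

[20] M. Pontecorvo, *Complex structures on Riemannian four-manifolds*, Math. Ann. **309** (1997) 159; A. Fujiki and M. Pontecorvo, *Anti-self-dual bihermitian structures on Inoue surfaces*, arXiv:0903.1320.
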